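# Isomonodromic tau functions as Fredholm determinants: a finite-rank proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrylenko and Lisovyy expressed the tau function of a rank $N$ Fuchsian system with $n$ singular points as a Fredholm determinant built from $n-2$ three-point solutions. We give a short proof of this theorem for all $n$ and $N$. The derivative of their operator with respect to a singular point has rank at most $N$, and the resolvent on its range is elementary. The logarithmic derivative of the determinant is therefore a single residue. The argument needs no invertibility assumption and also locates the zeros of the determinant. We then recover the hypergeometric determinant and the Nekrasov series for Painlevé VI.

## 1. Introduction

### 1.1 Motivation and results

Correlation functions of several solvable models are both determinants and special solutions of Painlevé equations [WMTB, JMMS, TW]. Gavrylenko and Lisovyy [GL] showed that a determinant formula holds for generic solutions too. Consider the system

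$$\partial_z\Phi=\Phi A(z),\qquad A(z)=\sum_{k=0}^{n-2}\frac{A_k}{z-a_k},\qquad A_k\in\mathbb C^{N\times N},\tag{1.1}$$

with $a_0=0$, $a_{n-2}=1$, $a_{n-1}=\infty$. When $a=(a_1,\dots,a_{n-3})$ varies at fixed monodromy, the Jimbo–Miwa–Ueno tau function [JMU] is defined, up to a constant factor, by

$$\partial_{a_k}\ln\tau_{\rm JMU}=\tfrac12\operatorname{res}_{z=a_k}\operatorname{Tr}A(z)^2,\qquad k=1,\dots,n-3.\tag{1.2}$$

Cut the sphere into pairs of pants along $n-3$ concentric circles. Let $\Theta_k$ be the monodromy exponent at $a_k$ and $\mathfrak S_k$ the exponent along the $k$th circle, with $\mathfrak S_0=\Theta_0$. Each pair of pants carries a 3-point Riemann–Hilbert problem (RHP). The solutions of these problems define an integral operator $K$ on the circles, written out in (2.5). The main theorem of [GL] (Theorem 2.9 and Corollary 2.10 there) is formula (1.3) below.

**Theorem A.** *Let $n\ge4$ and $N\ge1$, and assume that the 3-point RHPs are solvable. Then $K$ is of trace class, and $\det(1-K)\ne0$ exactly when the $n$-point RHP is solvable. At all such $a$, equations (1.2) are satisfied by*

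$$\tau_{\rm JMU}(a)=\Upsilon(a)\det(1-K),\qquad \Upsilon(a)=\prod_{k=1}^{n-3}a_k^{\frac12\operatorname{Tr}(\mathfrak S_k^2-\mathfrak S_{k-1}^2-\Theta_k^2)}.\tag{1.3}$$

The proof in [GL] develops Palmer's Grassmannian approach [Pal1]. It writes $1-K$ as a ratio of two projections on a doubled boundary space, compares these projections at two values of $a$, and evaluates an operator trace by double contour integrals. The same scheme is used in [GL2, DDG]. A free-fermion derivation of the 4-point determinant appears in [GM].

The simplest earlier proof known to us is that of Cafasso, Gavrylenko and Lisovyy [CGL]. For one circle, they convert the determinant into that of a product of two Toeplitz operators and invert both factors by Wiener–Hopf factorization. A trace computation gives Widom's variational formula [Wid], whose contour integral is then identified with (1.2). For $n>4$ they define a multi-circle determinant and prove a second variational formula.

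Both [GL] and [CGL] first replace $1-K$ by another expression and then compute traces of operators of infinite rank. We differentiate $K$ as it stands. In the notation of Section 2, the computation consists of three identities:

$$\partial_{a_k}K=-U B_kV,\qquad (1-K)\frac{\Psi}{z-a_k}=U,\qquad V\frac{\Psi}{z-a_k}=R_k'(a_k).$$

Here $U$ has $N$ columns, $V$ takes values in $\mathbb C^N$, and $B_k$ is an $N\times N$ matrix. The only trace to evaluate is that of an $N\times N$ matrix. No variational formula for RHPs is needed, the $n$-point solution is never differentiated in $a$, and the number of circles plays no role.

The ingredients have precedents. Finite-rank derivatives are a standard tool for integrable kernels [IIKS, TW]. For massive Dirac operators, the factorized derivative of the Green function is used to compute tau functions in [Pal2, PBT, Lis]. Related discrete variations of Widom determinants appear in [Gav, DR]. Our first identity is a form of the dilatation identity in [GL, Theorem 3.1], where it serves to find matrix elements after (1.3) has been proved. The reduction of the RHP to circles is as in [CGL]. What we add is the observation that this identity, together with Lemma 2.2, already proves (1.3).

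For $N=2$ and $n=4$, write $a_1=t$ and take traceless residues with eigenvalues $\pm\theta_0,\pm\theta_t,\pm\theta_1,\pm\theta_\infty$. The tau function is then denoted by $\tau_{\rm VI}$, and $t(t-1)\partial_t\ln\tau_{\rm VI}$ solves the $\sigma$-form of Painlevé VI [JM, Appendix C]. As in [GL], "general" refers to generic monodromy. Assume, for all choices of signs,

$$|\Re\sigma|\le\tfrac12,\qquad 2\sigma,\quad \theta_t\pm\theta_0\pm\sigma,\quad\theta_1\pm\theta_\infty\pm\sigma\ \notin\mathbb Z.\tag{1.4}$$

Define a $2\times2$ matrix $F(z|\theta,\sigma,\rho)$, with indices $\epsilon=\pm$, by

$$\begin{aligned}F_{\epsilon\epsilon}&={}_2F_1(\theta+\epsilon\sigma+\rho,\ \theta+\epsilon\sigma-\rho;\ 2\epsilon\sigma;\ z),\\
F_{\epsilon,-\epsilon}&=\frac{\rho^2-(\theta+\epsilon\sigma)^2}{2\epsilon\sigma(1+2\epsilon\sigma)}\,z\ {}_2F_1(1+\theta+\epsilon\sigma+\rho,\ 1+\theta+\epsilon\sigma-\rho;\ 2+2\epsilon\sigma;\ z).\end{aligned}$$

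The next two statements are Theorems A and B of [GL]. The second was conjectured in [GIL].

**Theorem B.** *Let $0<t<1$, $\eta\in\mathbb C$, $D=\operatorname{diag}(t^{-\sigma}e^{-i\eta/2},t^{\sigma}e^{i\eta/2})$, and*

$$\Psi_1(z)=D\,F(t/z|\theta_t,-\sigma,\theta_0),\qquad\Psi_2(z)=F(z|\theta_1,\sigma,\theta_\infty).$$

*On a counterclockwise circle $|z|=r$ with $t<r<1$, let $\mathsf a,\mathsf d$ be the operators whose kernels with respect to $dw/2\pi i$ are*

$$\mathsf a(z,w)=\frac{\Psi_2(z)\Psi_2(w)^{-1}-1}{z-w},\qquad \mathsf d(z,w)=\frac{1-\Psi_1(z)\Psi_1(w)^{-1}}{z-w}.$$

*Then the general Painlevé VI tau function is*

$$\tau_{\rm VI}=\mathrm{const}\cdot t^{\sigma^2-\theta_0^2-\theta_t^2}(1-t)^{-2\theta_t\theta_1}\det(1-\mathsf{ad}).\tag{1.5}$$

**Theorem C.** *With a parameter $\eta'\in\mathbb C$ in place of $\eta$, the general tau function is also given by*

$$\tau_{\rm VI}=\mathrm{const}\cdot(1-t)^{2\theta_t\theta_1}\sum_{Q\in\mathbb Z}e^{iQ\eta'}\mathcal N(\sigma+Q)\sum_{\lambda,\mu}\mathcal B_{\lambda\mu}(\sigma+Q)\,t^{(\sigma+Q)^2-\theta_0^2-\theta_t^2+|\lambda|+|\mu|}.$$

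*Here $\lambda,\mu$ are partitions and, with $\nu$ running over the four numbers $\theta_t\pm\theta_0$, $\theta_1\pm\theta_\infty$,*

$$\mathcal N(\sigma)=\frac{\prod_\nu G(1+\nu+\sigma)G(1+\nu-\sigma)}{G(1+2\sigma)G(1-2\sigma)},\qquad
\mathcal B_{\lambda\mu}(\sigma)=\frac{\prod_\nu Z(\nu+\sigma|\lambda,\emptyset)Z(\nu-\sigma|\mu,\emptyset)}{H_\lambda^2H_\mu^2\,Z(2\sigma|\lambda,\mu)^2}.$$

### 1.2 Notation

A matrix function is *regular* on a set if it extends holomorphically and invertibly to a neighborhood of that set. For a function $g$ on a circle centered at $0$, we write $g_+$ and $g_-$ for the parts of its Laurent series with nonnegative and negative powers. Operators act on matrix functions column by column.

We use two textbook facts about a trace class operator $K$ [Sim, Chapters 3 and 5]. First, $\det(1-K)\neq0$ if and only if $1-K$ is injective, and $1-K$ is then invertible. Second, for a family differentiable in trace norm,

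$$\partial\ln\det(1-K)=-\operatorname{Tr}\,(1-K)^{-1}\partial K.\tag{1.6}$$

The Barnes function is denoted by $G$ and the Pochhammer symbol by $(x)_p$. For a partition $\lambda$, the transpose is $\lambda'$ and the product of hook lengths is $H_\lambda$. Finally,

$$Z(\nu|\lambda,\mu)=\prod_{(i,j)\in\lambda}(\nu+\lambda_i-j+\mu'_j-i+1)\prod_{(i,j)\in\mu}(\nu-\mu_i+j-\lambda'_j+i-1).$$

### 1.3 Outline of the paper

Subsections 2.1 and 2.2 describe the setting, and Subsections 2.3 and 2.4 contain the whole proof of Theorem A. Section 3 deduces Theorems B and C. The Appendix proves an identity for partitions that is used only in Theorem C. We do not revisit the multivariate series that [GL] obtain by expanding (1.3) for $n>4$.

## 2. The determinant formula

### 2.1 Riemann–Hilbert problem

Take $0<a_1<\dots<a_{n-2}=1$; complex positions are covered in Remark 2.5. The monodromy data are independent of $a$. They consist of

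- exponents $\Theta_0,\dots,\Theta_{n-1}$ and $\mathfrak S_0,\dots,\mathfrak S_{n-2}$, with $\mathfrak S_0=\Theta_0$ and $\mathfrak S_{n-2}=-\Theta_{n-1}$;
- invertible matrices $S_0,\dots,S_{n-2}$ and $C_{1,\pm},\dots,C_{n-2,\pm}$.

The function $E_k(z)=S_k(-z)^{\mathfrak S_k}$ has monodromy $M_{0\to k}=S_ke^{2\pi i\mathfrak S_k}S_k^{-1}$. The data are related by $M_{0\to k-1}=C_{k,-}C_{k,+}^{-1}$ and $M_{0\to k}=C_{k,-}e^{2\pi i\Theta_k}C_{k,+}^{-1}$.

The *$n$-point RHP* asks for a function $\Phi$, regular on $\mathbb C\setminus\mathbb R_{\ge0}$, such that

1. $E_k^{-1}\Phi$ is regular for $a_k<|z|<a_{k+1}$, $k=0,\dots,n-2$, including $z=0$ when $k=0$ and $z=\infty$ when $k=n-2$;
2. $(a_k-z)^{-\Theta_k}C_{k,\pm}^{-1}\Phi$, taken for $\Im z\gtrless0$, is regular at $a_k$, $k=1,\dots,n-2$.

This is the RHP of [GL, §2.1], written in terms of the fundamental solution. Any solution satisfies a system (1.1). In [GL] the exponents are diagonal and non-resonant, but we will not need this.

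### 2.2 Three-point problems

For $k=1,\dots,n-2$, the *$k$th 3-point RHP* asks for $\Phi_k$, regular on $\mathbb C\setminus\mathbb R_{\ge0}$, such that

- $E_{k-1}^{-1}\Phi_k$ is regular for $|z|<a_k$;
- $E_k^{-1}\Phi_k$ is regular for $a_k<|z|\le\infty$;
- condition 2 holds for $\Phi_k$ at $a_k$.

As in [GL, §2.2], we assume that these problems are solvable. By Liouville's theorem, $\Phi_k$ is unique up to a constant right factor, and

$$\Phi_k^{-1}\partial_z\Phi_k=\frac{B_k^0}{z}+\frac{B_k}{z-a_k}.\tag{2.1}$$

The matrices $B_k^0$, $B_k$ and $B_k^0+B_k$ are conjugate to $\mathfrak S_{k-1}$, $\Theta_k$ and $\mathfrak S_k$. Hence

$$\partial_{a_k}\ln\Upsilon=a_k^{-1}\operatorname{Tr}B_kB_k^0.\tag{2.2}$$

The three conditions are preserved when $z$ and $a_k$ are rescaled together, so we choose $\Phi_k$ to depend only on $z/a_k$.

Fix circles $\mathcal C_k=\{|z|=r_k\}$ with $a_k<r_k<a_{k+1}$, $k=1,\dots,n-3$. Their union $\mathcal C$ divides the sphere into domains $\mathcal T_k\ni a_k$, $k=1,\dots,n-2$. The boundary $\partial\mathcal T_k$ consists of $\mathcal C_k$, oriented counterclockwise, and $\mathcal C_{k-1}$, oriented clockwise. Terms referring to the absent circles $\mathcal C_0$ and $\mathcal C_{n-2}$ are always omitted.

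Define $\Psi_k$ on $\partial\mathcal T_k$ to be $E_{k-1}^{-1}\Phi_k$ on $\mathcal C_{k-1}$ and $E_k^{-1}\Phi_k$ on $\mathcal C_k$. It is regular on the closed discs that make up the complement of $\mathcal T_k$.

Comparing the two sets of conditions, we see that $\Phi$ solves the $n$-point RHP if and only if each $R_k=\Phi_k^{-1}\Phi$ is regular on $\overline{\mathcal T_k}$. Put $\Psi=E_k^{-1}\Phi$ on $\mathcal C_k$. The RHP is thus equivalent to finding a function $\Psi$ on $\mathcal C$ such that

$$\Psi=\Psi_kR_k\ \text{ on }\partial\mathcal T_k,\qquad R_k\text{ regular on }\overline{\mathcal T_k},\qquad k=1,\dots,n-2.\tag{2.3}$$

In $\mathcal T_k$ we then have $\Phi=\Phi_kR_k$, and so

$$A=R_k^{-1}\Bigl(\frac{B_k}{z-a_k}+\frac{B^0_k}{z}+R_k'R_k^{-1}\Bigr)R_k .\tag{2.4}$$

### 2.3 The operator $K$

Let $\mathcal H=L^2(\mathcal C,\mathbb C^N)$. Functions on $\partial\mathcal T_k$ are extended by zero to the other circles.

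**Definition 2.1.** Set $K=\sum_{k=1}^{n-2}K_k$, where

$$(K_kf)(z)=\frac1{2\pi i}\oint_{\partial\mathcal T_k}\frac{\Psi_k(z)\Psi_k(w)^{-1}-\delta(z,w)}{w-z}\,f(w)\,dw,\qquad z\in\partial\mathcal T_k.\tag{2.5}$$

Here $\delta(z,w)=1$ if $z$ and $w$ lie on the same circle, and $\delta(z,w)=0$ otherwise.

The four choices of circles for $(z,w)$ give the blocks $\mathsf a^{[k]},\mathsf b^{[k]},\mathsf c^{[k]},\mathsf d^{[k]}$ of [GL], so $K$ is their operator. They place the positive and negative modes on two nearby circles. This makes no difference, because the matrix of $K$ in the monomial basis does not depend on the radii.

The kernel is holomorphic in $(z,w)$ near $\mathcal C\times\mathcal C$, and locally in $a$. Its Fourier coefficients therefore decay exponentially, locally uniformly in $a$. Thus $K$ is of trace class and is analytic in $a$ in trace norm.

Write $g\in L^2(\partial\mathcal T_k,\mathbb C^N)$ as $(g^{\rm in},g^{\rm out})$, its restrictions to $\mathcal C_{k-1}$ and $\mathcal C_k$. We need two subspaces.

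- $\mathcal H_k$ consists of the pairs $(g^{\rm in}_+,g^{\rm out}_-)$. These extend holomorphically to the complement of $\overline{\mathcal T_k}$, and $\Psi_k\mathcal H_k=\mathcal H_k$. Each Fourier mode on $\mathcal C$ lies in exactly one $\mathcal H_k$, so $\mathcal H=\bigoplus_k\mathcal H_k$. Let $\Pi_k$ be the projections of this decomposition.
- $\mathcal O_k$ consists of the $L^2$ boundary values of functions holomorphic in $\mathcal T_k$, required to vanish at $\infty$ if $k=n-2$. It is stable under multiplication by matrices holomorphic on $\overline{\mathcal T_k}$.

In terms of Laurent series, $g\in\mathcal O_k$ means $g^{\rm out}_-=0$ for $k=1$, $g^{\rm in}_+=0$ for $k=n-2$, and $g^{\rm in}=g^{\rm out}$ otherwise. Consider the Cauchy integral, with $z$ approaching $\partial\mathcal T_k$ from outside $\mathcal T_k$:

$$\mathcal P_kg=\frac1{2\pi i}\oint_{\partial\mathcal T_k}\frac{g(w)\,dw}{z-w}=\bigl(g^{\rm in}_+-g^{\rm out}_+,\ g^{\rm out}_--g^{\rm in}_-\bigr).$$

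The right side shows that $\mathcal P_k$ is the projection onto $\mathcal H_k$ along $\mathcal O_k$.

**Lemma 2.2.** *For $f\in\mathcal H$ and $h_k\in\mathcal H_k$,*

$$(1-K)f=\sum_k\Psi_kh_k\quad\Longleftrightarrow\quad\Psi_k^{-1}f-h_k\in\mathcal O_k\ \text{ for all }k.$$

*Proof.* In (2.5), move $z$ slightly out of $\overline{\mathcal T_k}$ and integrate the two terms separately. This gives $K_k=\Pi_k-\Psi_k\mathcal P_k\Psi_k^{-1}$. Summing over $k$, we obtain

$$1-K=\sum_k\Psi_k\mathcal P_k\Psi_k^{-1}.$$

The $k$th summand takes values in $\mathcal H_k$. The equation in the lemma therefore says that $\mathcal P_k(\Psi_k^{-1}f)=h_k$ for every $k$. $\square$

### 2.4 Tau function

**Theorem 2.3.** *If the $n$-point RHP is solvable at $a$, then $\det(1-K)\ne0$ there, and $\Upsilon\det(1-K)$ satisfies (1.2).*

*Proof.* *Step 1: invertibility.* Suppose $(1-K)f=0$. By Lemma 2.2 and (2.3), the function $\Psi^{-1}f=R_k^{-1}\Psi_k^{-1}f$ belongs to $\mathcal O_k$ for every $k$. It thus has the same Laurent series on all circles, and this series has neither negative nor nonnegative powers. Hence $f=0$.

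*Step 2: the derivative of $K$.* Fix $k\le n-3$. Only $K_k$ depends on $a_k$. Since $\Phi_k$ is a function of $z/a_k$, we have $\partial_{a_k}\Phi_k=-(z/a_k)\,\partial_z\Phi_k$. The $E_j$ do not depend on $a$, so (2.1) gives

$$\partial_{a_k}\Psi_k=-\Psi_k\Bigl(\frac{B_k}{z-a_k}+\frac{B_k^0+B_k}{a_k}\Bigr).\tag{2.6}$$

The term independent of $z$ cancels in the derivative of $\Psi_k(z)\Psi_k(w)^{-1}$, leaving

$$\partial_{a_k}\frac{\Psi_k(z)\Psi_k(w)^{-1}}{w-z}=-\frac{\Psi_k(z)}{z-a_k}\,B_k\,\frac{\Psi_k(w)^{-1}}{w-a_k}.$$

Thus $\partial_{a_k}K=-UB_kV$, where $U:\mathbb C^N\to\mathcal H$ and $V:\mathcal H\to\mathbb C^N$ are given by

$$U=\frac{\Psi_k(z)}{z-a_k},\qquad Vf=\frac1{2\pi i}\oint_{\partial\mathcal T_k}\frac{\Psi_k(w)^{-1}f(w)}{w-a_k}\,dw.$$

By (1.6) and cyclicity of the trace,

$$\partial_{a_k}\ln\det(1-K)=\operatorname{Tr}_{\mathbb C^N}B_kV(1-K)^{-1}U.\tag{2.7}$$

*Step 3: the residue.* Multiply $\Phi$ on the right by a constant so that $R_k(a_k)=1$. This does not change $\operatorname{Tr}A^2$. Put $f=\Psi/(z-a_k)$ on all of $\mathcal C$. The columns of $1/(z-a_k)$ lie in $\mathcal H_k$, and

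$$\Psi_j^{-1}f=\frac{R_j}{z-a_k}\in\mathcal O_j\quad(j\ne k),\qquad \Psi_k^{-1}f-\frac1{z-a_k}=\frac{R_k-1}{z-a_k}\in\mathcal O_k .$$

Lemma 2.2 gives $(1-K)f=U$. Consequently

$$V(1-K)^{-1}U=\frac1{2\pi i}\oint_{\partial\mathcal T_k}\frac{R_k(w)\,dw}{(w-a_k)^2}=R_k'(a_k).$$

On the other hand, (2.4) gives

$$\tfrac12\operatorname{res}_{z=a_k}\operatorname{Tr}A^2=a_k^{-1}\operatorname{Tr}B_kB_k^0+\operatorname{Tr}B_kR_k'(a_k).$$

By (2.2) and (2.7), the two terms on the right are $\partial_{a_k}\ln\Upsilon$ and $\partial_{a_k}\ln\det(1-K)$. $\square$

This proves the theorem of [GL]. The remaining assertion of Theorem A is a version of Malgrange's description of the zeros of the tau function [Mal]. It follows from the same lemma.

**Proposition 2.4.** *If $\det(1-K)\ne0$, then the $n$-point RHP is solvable, and the solution normalized by $R_{n-2}(\infty)=1$ is analytic in $a$.*

*Proof.* Define $\Psi=(1-K)^{-1}\Psi_{n-2}$; compare [GL, Theorem 2.11]. This function is analytic in $a$. It is holomorphic near $\mathcal C$, because $\Psi=K\Psi+\Psi_{n-2}$. Apply Lemma 2.2 with $h_{n-2}=1$ and all other $h_k=0$. It shows that each $R_k=\Psi_k^{-1}\Psi$ is holomorphic on $\overline{\mathcal T_k}$ and that $R_{n-2}(\infty)=1$.

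It remains to prove invertibility. Passing from $\mathcal T_{n-2}$ across successive circles, we see that no $\det R_k$ vanishes identically. After a small change of radii, none has a zero on $\mathcal C$. The function $\det\Psi_k$ has winding number zero on each circle, since it extends to a disc without zeros. The number of zeros of $\det R_k$ in $\mathcal T_k$ is therefore the winding number of $\det\Psi$ along $\partial\mathcal T_k$. These nonnegative numbers add up to zero, because each circle occurs twice with opposite orientations. Hence all of them vanish, and (2.3) holds. $\square$

**Remark 2.5.** For complex points with $0<|a_1|<\dots<|a_{n-3}|<1$, replace $\mathbb R_{\ge0}$ by a cut through the $a_k$ along which $|z|$ increases, and continue all branches from a real configuration. The proofs are unchanged. Note also that they use only the system (2.1), the dependence of $\Phi_k$ on $z/a_k$, and the regularity of $\Psi_k$ outside $\mathcal T_k$. If (2.3) is taken as the definition of the RHP, they therefore allow arbitrary residues at the singular points, including resonant ones.

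**Remark 2.6.** In [GL] the determinant is first introduced as $\det L^{-1}$ for an auxiliary operator $L$. We have not used $L$, but the two forms are easily compared. Write $g\in\mathcal H$ as $\sum g_k$, where $g_k=(g^{\rm in}_-,g^{\rm out}_+)$ on $\partial\mathcal T_k$. Let $p_k$ be the boundary value, from inside $\mathcal T_k$, of

$$\frac{\Psi(z)}{2\pi i}\sum_j\oint_{\partial\mathcal T_j}\frac{\Psi(w)^{-1}g_j(w)}{w-z}\,dw .$$

Their definition reads $Lg=\sum_k(p_k-\Pi_kp_k)$. By the Plemelj jump formula, the functions $g_k-p_k$ are restrictions of a single $f\in\mathcal H$, which gives $g-Lg=f$. Since $\Psi_k^{-1}p_k\in\mathcal O_k$, we have $K_kp_k=\Pi_kp_k=-\Pi_kf$. As $K_k$ vanishes on $\mathcal H_k$, summation gives $KLg=-f$. Thus $(1-K)L=1$, and $L^{-1}=1-K$ by Step 1. In particular, the invertibility required in [GL, Assumption 2.6] is automatic.

## 3. Rank two case

### 3.1 Hypergeometric determinant

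We use the 3-point solutions of [GL, §4.1]. Let $\mathfrak S=\operatorname{diag}(\sigma,-\sigma)$. Define a column $u$ and a row $v$ by $u_\epsilon=\bigl((\theta+\epsilon\sigma)^2-\rho^2\bigr)/2\sigma$ and $v_\epsilon=\epsilon$.

**Lemma 3.1.** *The matrix $F=F(z|\theta,\sigma,\rho)$ satisfies*

$$zF'+[\mathfrak S,F]=\frac z{1-z}\,Fuv.\tag{3.1}$$

*Proof.* Termwise differentiation shows that the left side is $z\psi v$, where

$$\psi_\epsilon=u_\epsilon\ {}_2F_1(1+\theta+\epsilon\sigma+\rho,\ 1+\theta+\epsilon\sigma-\rho;\ 1+2\epsilon\sigma;\ z).\tag{3.2}$$

Put $\alpha,\beta=\theta+\epsilon\sigma\pm\rho$ and $c=2\epsilon\sigma$. The equality $Fu=(1-z)\psi$ is then the contiguity relation

$${}_2F_1(\alpha,\beta;c;z)-\tfrac{(c-\alpha)(c-\beta)}{c(c+1)}\,z\,{}_2F_1(\alpha+1,\beta+1;c+2;z)=(1-z)\,{}_2F_1(\alpha+1,\beta+1;c+1;z),$$

which follows by comparing coefficients. $\square$

Thus $(-z)^{\mathfrak S}F$ solves a Fuchsian system with residues $\mathfrak S$, $-uv$ and $uv-\mathfrak S$ at $0$, $1$ and $\infty$. Since $vu=2\theta$ and $\det(uv-\mathfrak S)=\theta^2-\rho^2$, their spectra are $\{\pm\sigma\}$, $\{0,-2\theta\}$ and $\{\theta\pm\rho\}$. Also $\det F=(1-z)^{-2\theta}$.

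*Proof of Theorem B.* Take $E_1=(-z)^{\mathfrak S}$ and $\Phi_k=E_1\Psi_k$ for $k=1,2$. By Lemma 3.1, these functions have the three properties listed in Remark 2.5. The operator $K=\mathsf a+\mathsf d$ exchanges $\mathcal H_1$ and $\mathcal H_2$, so $\det(1-K)=\det(1-\mathsf{ad})$.

The expansion (3.5) below, which is independent of the present argument, shows that this determinant is $1+c_+t^{1+2\sigma}+c_-t^{1-2\sigma}+O(t)$. Under (1.4) this does not tend to $0$ as $t\to0$, so the zeros of the determinant are isolated.

Away from the zeros, Proposition 2.4 provides $\Phi$. By (2.3) and (2.6), the function $\Phi^{-1}\partial_t\Phi$ vanishes at $\infty$, and its only singularity is a simple pole at $t$ with residue $-A_t$. It therefore equals $-A_t/(z-t)$, so $\Phi$ is a Schlesinger deformation. Its residues at $0,t,1,\infty$ have spectra

$$\{\theta_t\pm\theta_0\},\qquad\{0,-2\theta_t\},\qquad\{0,-2\theta_1\},\qquad\{\theta_1\pm\theta_\infty\}.$$

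By Theorem 2.3, its tau function is $t^{\sigma^2-\theta_0^2-3\theta_t^2}\det(1-\mathsf{ad})$. Multiplying $\Phi$ by $(1-t/z)^{\theta_t}(1-z)^{\theta_1}$ makes the residues traceless and adds $2\theta_t^2/t-2\theta_t\theta_1/(t-1)$ to (1.2). This gives (1.5).

Finally, all generic monodromy data occur. By (1.4), the monodromy on each pair of pants is irreducible, and an irreducible pair of $2\times2$ matrices is determined up to conjugation by their spectra and the spectrum of their product. For non-resonant exponents, the two 3-point solutions are therefore $\Phi_1$ and $\Phi_2$ up to constant left factors. In a basis where $M_{0\to1}=e^{2\pi i\mathfrak S}$, these factors are diagonal. Only their ratio modulo scalars matters, and it is parameterized by $\eta$. $\square$

### 3.2 Expansion over partitions

*Proof of Theorem C.* The sign of $\theta_t$ is a matter of labeling, so we apply Theorem B with $-\theta_t$ in place of $\theta_t$.

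*Step 1: matrix elements.* Put $\bar\psi=vF^{-1}/(1-z)$. Euler's transformation gives

$$(F^{-1})_{\epsilon\epsilon}={}_2F_1(-\theta-\epsilon\sigma+\rho,\ -\theta-\epsilon\sigma-\rho;\ -2\epsilon\sigma;\ z),$$

and (3.1) gives $(F^{-1})'_{\epsilon\epsilon}=-u_\epsilon\bar\psi_\epsilon$. Hence

$$\bar\psi_\epsilon=\epsilon\ {}_2F_1(1-\theta-\epsilon\sigma+\rho,\ 1-\theta-\epsilon\sigma-\rho;\ 1-2\epsilon\sigma;\ z).\tag{3.3}$$

Equation (3.1) also implies

$$(z\partial_z+w\partial_w+1+\operatorname{ad}\mathfrak S)\,\frac{F(z)F(w)^{-1}-1}{z-w}=\psi(z)\bar\psi(w).$$

Together with (3.2) and (3.3), this determines the Taylor coefficients of $\mathsf a$. It determines $\mathsf d$ as well, since $\mathsf d(z,w)=\frac t{zw}D\,\tilde{\mathsf a}(t/z,t/w)D^{-1}$, where $\tilde{\mathsf a}$ is $\mathsf a$ with parameters $(-\theta_t,-\sigma,\theta_0)$.

For integers $p,q\ge0$, label the mode $z^pe_\epsilon$ by $x=p+\frac12+\epsilon\sigma$ and the mode $z^{-q-1}e_{\epsilon'}$ by $y=-q-\frac12+\epsilon'\sigma$. Writing $(b\pm c)_p=(b+c)_p(b-c)_p$, we find

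$$\begin{aligned}
\mathsf a_{xy}&=\epsilon'\,(\theta_1+\epsilon\sigma\pm\theta_\infty)_{p+1}\,(1-\theta_1-\epsilon'\sigma\pm\theta_\infty)_q\ \kappa_{xy},\\
\mathsf d_{yx}&=-\epsilon\,(1+\theta_t+\epsilon\sigma\pm\theta_0)_p\,(-\theta_t-\epsilon'\sigma\pm\theta_0)_{q+1}\ t^{x-y}e^{i\eta(\epsilon-\epsilon')/2}\,\kappa_{xy},\\
\kappa_{xy}&=\bigl[2\sigma\,p!\,q!\,(1+2\epsilon\sigma)_p\,(1-2\epsilon'\sigma)_q\,(x-y)\bigr]^{-1}.
\end{aligned}\tag{3.4}$$

*Step 2: minors.* A Maya diagram is a pair $\mathsf m=(\mathsf p,\mathsf q)$ of finite subsets of $\mathbb Z_{\ge0}$. It corresponds bijectively to a charge $Q=|\mathsf p|-|\mathsf q|$ and a partition $\lambda$, through

$$\{\lambda_i-i+Q\}_{i\ge1}=\mathsf p\cup\bigl(\mathbb Z_{<0}\setminus(-1-\mathsf q)\bigr).$$

Under this standard bijection, $\sum(p+\frac12)+\sum(q+\frac12)=\frac12Q^2+|\lambda|$.

A finite set $I$ of labels $x$ and a set $J$ of labels $y$ of the same size amount to two Maya diagrams, one of each color: $\mathsf m_+\leftrightarrow(Q,\lambda)$ and $\mathsf m_-\leftrightarrow(-Q,\mu)$. The matrix elements of $K$ in the orthonormal Fourier basis are absolutely summable, so the principal minor expansion converges absolutely:

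$$\det(1-\mathsf{ad})=\sum_{|I|=|J|}(-1)^{|I|}\det\mathsf a_{IJ}\det\mathsf d_{JI}=\sum_{Q,\lambda,\mu}T_{Q\lambda\mu}\,t^{Q^2+2Q\sigma+|\lambda|+|\mu|}.\tag{3.5}$$

By (3.4), the coefficients $T_{Q\lambda\mu}$ are independent of $t$.

Evaluate $\det\kappa_{IJ}$ by Cauchy's determinant formula. The factors involving one color, together with the factorials, are given by (A.3). The remaining factors form the function $\tilde Z$ of (A.1). The result is

$$\det\kappa_{IJ}=\pm\frac{(2\sigma)^{-Q}}{H_\lambda H_\mu\,\tilde Z(2\sigma|\mathsf m_+,\mathsf m_-)},$$

and this determinant enters (3.5) squared. The signs $\epsilon'$, $-\epsilon$ and $(-1)^{|I|}$ multiply to $(-1)^Q$. Collecting the other Pochhammer symbols of (3.4), we obtain

$$T_{Q\lambda\mu}=\left[-\frac{e^{i\eta}}{4\sigma^2}\,\frac{(\theta_1+\sigma)^2-\theta_\infty^2}{(\theta_1-\sigma)^2-\theta_\infty^2}\right]^Q\frac{\prod_{\nu}\prod_{\epsilon}\tilde Z(\nu+\epsilon\sigma|\mathsf m_\epsilon,\emptyset)}{H_\lambda^2H_\mu^2\,\tilde Z(2\sigma|\mathsf m_+,\mathsf m_-)^2}.$$

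*Step 3: Barnes functions.* Apply Lemma A.1 to each $\tilde Z$. Every undetermined sign occurs an even number of times. The reflection formula for $\Gamma$ gives, for $m\in\mathbb Z$,

$$\frac{G(1+x+m)}{G(1-x-m)}=(-1)^{m(m+1)/2}\Bigl(\frac\pi{\sin\pi x}\Bigr)^m\frac{G(1+x)}{G(1-x)}.\tag{3.6}$$

Using this once, with $x=2\sigma$ and $m=2Q$, we arrive at

$$T_{Q\lambda\mu}=(ce^{i\eta})^Q\,\frac{\mathcal N(\sigma+Q)}{\mathcal N(\sigma)}\,\mathcal B_{\lambda\mu}(\sigma+Q).$$

The constant $c$ depends only on $\sigma$ and the $\theta$'s, and it is finite and nonzero by (1.4). Set $e^{i\eta'}=ce^{i\eta}$ and substitute (3.5) into (1.5). $\square$

**Remark 3.2.** In [GL] both partitions are transposed, and four Barnes factors in the numerator of $\mathcal N$ appear as $G(1-x)$ instead of $G(1+x)$. By (3.6), this changes only $\eta'$ and the overall constant.

In either normalization the series is quasi-periodic in $\sigma$, and its terms are holomorphic for $2\sigma\notin\mathbb Z$. By the maximum principle, its locally uniform convergence extends to the other isolated values excluded in (1.4). By continuity, it gives a solution of Painlevé VI for every $\sigma\notin\frac12\mathbb Z$ for which it is not identically zero.

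## Appendix. Maya diagrams and Nekrasov functions

Let $\mathsf m=(\mathsf p,\mathsf q)\leftrightarrow(Q,\lambda)$ and $\tilde{\mathsf m}=(\tilde{\mathsf p},\tilde{\mathsf q})\leftrightarrow(\tilde Q,\mu)$, and put $d=Q-\tilde Q$. With products running over the corresponding sets, define

$$\begin{aligned}\tilde Z(\nu|\mathsf m,\tilde{\mathsf m})={}&\prod(1+\nu)_p\prod(-\nu)_{q+1}\prod(-\nu)_{\tilde p+1}\prod(1+\nu)_{\tilde q}\\&\times\frac{\prod(\nu+p+\tilde q+1)\prod(\nu-q-\tilde p-1)}{\prod(\nu+p-\tilde p)\prod(\nu-q+\tilde q)}.\end{aligned}\tag{A.1}$$

The following identity is from the appendix of [GL]. We prove it by the method of characters, familiar from instanton counting [NO, NY].

**Lemma A.1.** *With a sign independent of $\nu$,*

$$\tilde Z(\nu|\mathsf m,\tilde{\mathsf m})=\pm\frac{G(1+\nu+d)}{G(1+\nu)\,\Gamma(1+\nu)^d}\ Z(\nu+d\,|\lambda,\mu).\tag{A.2}$$

*Proof.* Call $\sum c_ks^k$ the character of $\pm\prod(\nu+k)^{c_k}$. It suffices to compare the characters of the two sides. Introduce the rational functions $\omega=s/(s-1)^2$ and

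$$X_{\mathsf m}(s)=\sum_{i\ge1}s^{\lambda_i-i+Q}=\frac1{s-1}+\sum s^p-\sum s^{-q-1},\qquad X_\lambda=s^{-Q}X_{\mathsf m}.$$

The characters of $(1+\nu)_p$ and $(-\nu)_{q+1}$ are $\frac{s^{p+1}-s}{s-1}$ and $\frac{s-s^{-q}}{s-1}$. Adding the contributions in (A.1), we find that $\tilde Z$ has character

$$-X_{\mathsf m}(s)X_{\tilde{\mathsf m}}(1/s)-\omega-\frac{d\cdot s}{s-1}.$$

The Barnes quotient has character $(s^d-1)\omega-\frac{d\cdot s}{s-1}$, by induction on $|d|$. Shifting $\nu$ by $d$ multiplies a character by $s^d$. It remains to show that $Z(\nu|\lambda,\mu)$ has character $-X_\lambda(s)X_\mu(1/s)-\omega$.

For $\lambda=\emptyset$, both expressions equal $\sum_i(s^i-s^{i-\mu_i})/(s-1)$. Adding a box $(r,c)$ to $\lambda$ affects only the factors of $Z$ in row $r$ of $\lambda$ and column $c$ of $\mu$. It changes the character of $Z$ by

$$s^{c-r}(1-s^{-1})\Bigl[\sum_{j<c}s^{\mu'_j-j+1}+\sum_{k\le\mu'_c-c+1}s^k-\sum_{i\le\mu'_c}s^{i-\mu_i}\Bigr].$$

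The sets $\{\mu'_j-j+1\}_{j\ge1}$ and $\{i-\mu_i\}_{i\ge1}$ partition $\mathbb Z$ [Mac, I.(1.7)]. Their elements not exceeding $\mu'_c-c+1$ are those with $j\ge c$ and with $i\le\mu'_c$, respectively. The bracket is therefore $\sum_{j\ge1}s^{\mu'_j-j+1}$, which equals $-X_\mu(1/s)$ as a rational function. Since $X_\lambda$ changes by $s^{c-r}(1-s^{-1})$, the claim follows by induction on $|\lambda|$. $\square$

Setting $\tilde{\mathsf m}=\mathsf m$ and letting $\nu\to0$ in (A.2) gives the hook formula for any charge:

$$\frac{\prod_{p>p'}(p-p')\prod_{q>q'}(q-q')}{\prod p!\,\prod q!\,\prod(p+q+1)}=\frac1{H_\lambda}.\tag{A.3}$$
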